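\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Subspace codes of length $2k$, constant dimension $k$ and minimum
distance $2k-2$ having points of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Heinlein, Honold, Kiermaier, Kurz and Wassermann proved $A_2(8,6;4)=257$ by
computer and asked whether $A_2(2k,2k-2;k)$ exceeds $2^{2k}+1$ for some
$k\ge4$. We prove the bound $q^{2k}+1$, for every $q$ and every $k\ge 4$, for all
codes in which the point degrees in a single solid add up to at most
$q^{k+1}/2$. For $q=2$ and large $k$ we prove it as soon as $\varepsilon2^k$
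points, in arbitrary position, have degree at most $(\frac12-\varepsilon)2^k$.
Under related hypotheses the optimal codes are extended LMRD codes.
The proofs are computer-free. The question for unrestricted codes stays open.
\end{abstract}

\section{Introduction}

Fix a prime power $q$, an integer $k\ge4$ and $V=\F_q^{2k}$. Subspaces of
dimension $1$, $2$, $4$ and $2k-1$ are called points, lines, solids and
hyperplanes, and two subspaces are disjoint if they share no point.
In this paper a \emph{code} is a set $\C$ of $k$-spaces of $V$, any two of which
share at most one point. Equivalently, $\C$ is a constant-dimension code of
subspace distance at least $2k-2$. We write $N=\#\C$, and $A_q(2k,2k-2;k)$ for
the largest possible $N$. The \emph{degree} $r(X)$ of a point or hyperplane $X$
is the number of codewords incident with it.

The $k$-spaces disjoint from a fixed $k$-space $S$ correspond to $k\times k$
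matrices. A code consisting of such spaces has at most $q^{2k}$ elements, and
this value is attained \cite{Del}. In the case of equality it is a lifted
maximum rank distance code (LMRD code) with special subspace $S$. One more
codeword, for instance $S$, can be added, which gives an \emph{extended LMRD
code}. Together with the Johnson bound this yields
\begin{equation}\label{eq:known}
q^{2k}+1\le A_q(2k,2k-2;k)\le(q^k+1)^2 .
\end{equation}

Heinlein, Honold, Kiermaier, Kurz and Wassermann \cite{HHKKW} showed that the
lower bound is exact for $(q,k)=(2,4)$ and that both optimal codes are extended
LMRD codes. They asked whether it is exceeded for $q=2$ and some larger $k$. We
know of no improvement of \eqref{eq:known} for any other pair $(q,k)$ with
$k\ge4$; see \cite{Kurz} for a survey. The closest general result is due to
Etzion and Silberstein \cite[Theorem~10]{ES}: a code containing a complete LMRD
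code has at most $q^{2k}+1$ elements. Heinlein \cite{Hei} carried such bounds over
to further parameters, under the same hypothesis. That hypothesis is a serious
restriction. For $k=3$, better codes are obtained by exchanging part of an LMRD
code for new codewords \cite{HKK}.

We obtain the same bound without assuming any LMRD subcode. If $N$ lies in the
range \eqref{eq:known}, the average degree of a point is about $q^k$. We only
require that a few points have a smaller degree.

\begin{theorem}\label{thm:solid}
Let $q$ be arbitrary and $4\le\kappa\le k$. If some $\kappa$-space $Y$ satisfies
\[
\sum_{P\le Y}r(P)\le\tfrac12\,q^{k+\kappa-3},
\]
where $P$ runs over the points of $Y$, then $N\le q^{2k}+1$. If $\kappa=k$ and
$N=q^{2k}+1$, then $\C$ is an extended LMRD code with special subspace $Y$.
\end{theorem}

Extended LMRD codes satisfy the hypothesis, so the bound is sharp. For $\kappa=4$
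the hypothesis concerns only $q^3+q^2+q+1$ points, however large $k$ is. In the
binary case we can raise the admissible degree to almost half the average and
drop the assumption that the points form a subspace.

\begin{theorem}\label{thm:binary}
For every $\varepsilon>0$ there is a $k_0$ such that the following holds for
$q=2$ and $k\ge k_0$.
\begin{enumerate}
\item[(i)] If at least $\varepsilon2^k$ of the $2^{2k}-1$ points have degree at
most $(\frac12-\varepsilon)2^k$, then $N\le2^{2k}+1$.
\item[(ii)] If $N=2^{2k}+1$ and the points of some $k$-space have average degree
at most $(\frac14-\varepsilon)2^k$, then $\C$ is an extended LMRD code.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $S$ be a $k$-space.
\begin{enumerate}
\item[(i)] If at most $q^{2k-4}/17$ codewords meet $S$, then $N\le q^{2k}+1$, with
equality only for extended LMRD codes.
\item[(ii)] Let $q=2$ and let $k$ be large in terms of $\varepsilon>0$. If at least
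$(\frac56+\varepsilon)2^{2k}$ codewords are disjoint from $S$, then
$N\le2^{2k}+1$.
\end{enumerate}
\end{corollary}

Thus, for large $k$, no binary construction that keeps a fraction
$\frac56+\varepsilon$ of an LMRD code can exceed $2^{2k}+1$.

The statement one would like to have is $A_q(2k,2k-2;k)=q^{2k}+1$ for all
$k\ge4$, and we do not prove it. Our theorems do not improve \eqref{eq:known} for
unrestricted codes, and they do not replace the computation in \cite{HHKKW}. The
appendix describes an obstacle to removing the hypotheses.

Section~\ref{sec:prelim} counts the lines not covered by a code, and
Section~\ref{sec:outline} sketches how these counts are used.
Theorem~\ref{thm:solid} is proved in Section~\ref{sec:solid}.
Section~\ref{sec:moments} supplies estimates for $q=2$, from which
Theorem~\ref{thm:binary} and the corollary are derived in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

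Put $n=q^k$ and $[i]=(q^i-1)/(q-1)$. For $U\le V$ let $U^\perp\le V^*$ be its
annihilator. The dual $\{U^\perp\mid U\in\C\}$ of a code is a code, and passing to
it exchanges points and hyperplanes. In particular, a line lies in at most one
codeword, and so does at most one codeword lie in a given subspace of
codimension~$2$.

A set of pairwise disjoint $(k-1)$-spaces in $\F_q^{2k-1}$ has at most $q^k+1$
elements \cite{Beu}. Hence the \emph{deficiency}
\[
\delta(X)=n+1-r(X)
\]
of every point and every hyperplane is non-negative. A line is \emph{free} if it
lies in no codeword. For a point $P$ and a hyperplane $H$ let $m(P,H)$ be the
number of codewords $U$ with $P\le U\le H$. The first lemma is the standard count
of the holes of a partial spread outside a hyperplane, cf.~\cite{HKK,HKK2}.

\begin{lemma}\label{lem:holes}
If $P\le H$, then exactly $q^{k-2}\bigl(\delta(P)-1+m(P,H)\bigr)$ free lines
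through $P$ are not contained in $H$.
\end{lemma}
\begin{proof}
There are $q^{2k-2}$ lines through $P$ outside $H$. Each of the $r(P)-m(P,H)$
codewords through $P$ outside $H$ covers $q^{k-2}$ of them.
\end{proof}

Let $W$ be a subspace of codimension $\kappa$, where $2\le\kappa\le k$, and put
$j=k-\kappa$, so that $\dim W=k+j$. For a codeword $U$ let $i(U)$ be the
codimension of $U+W$. Then $\dim(U\cap W)=j+i(U)$, and $U$ has
$q^j([\kappa]-[i(U)])$ points outside $W$. For points $P\not\le W$ define
\[
\mu(W)=\sum_{H\ge W}r(H)=\sum_{U\in\C}[i(U)],\qquad
b(P)=\sum_{H\ge W+P}m(P,H)=\sum_{P\le U\in\C}[i(U)],
\]
and let $f(P)$ be the number of free lines through $P$ that are disjoint from $W$.

\begin{lemma}\label{lem:count}
With this notation,
\begin{align}
f(P)&=q^j\bigl((\delta(P)-1)[\kappa-1]+b(P)\bigr),\label{eq:f}\\
(N-n^2)[\kappa]&=\mu(W)+q^{-j}\sum_{P\not\le W}\bigl(1-\delta(P)\bigr).
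\label{eq:gain}
\end{align}
\end{lemma}
\begin{proof}
Sum Lemma~\ref{lem:holes} over the $[\kappa-1]$ hyperplanes through $W+P$. A line
through $P$ is counted $q^{\kappa-2}$ times if it is disjoint from $W$, and not at
all otherwise. This gives \eqref{eq:f}. There are $nq^j[\kappa]$ points outside
$W$, and their degrees add up to $q^j(N[\kappa]-\mu(W))$. Since
$r(P)-n=1-\delta(P)$, we obtain \eqref{eq:gain}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $P\not\le W$.
\begin{enumerate}
\item[(a)] If $\delta(P)=0$, then $m(P,H)\ge1$ for all $H\ge P$, and
$b(P)\ge[\kappa-1]$.
\item[(b)] If $\delta(P)=1$ and $H\ge P$, then $m(P,H)=0$ if and only if $H$
contains all free lines through $P$.
\item[(c)] If $\delta(P)=1$ and $P$ lies in a codeword $U$ with
$1\le i(U)\le\kappa-2$, then $b(P)-[i(U)]\ge q^{\kappa-2}-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow at once from Lemma~\ref{lem:holes}. For (c) put
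$i=i(U)$ and regard the hyperplanes through $W+P$ as the points of the
$(\kappa-1)$-space $(W+P)^\perp$. By (b), those with $m(P,H)=0$ form a subspace
$Z$. It is disjoint from the $i$-space $J=(U+W)^\perp$, so
$\dim Z\le\kappa-1-i$. Every hyperplane outside $Z\cup J$ contains a codeword
through $P$ other than $U$. Hence
\[
b(P)-[i]\ge[\kappa-1]-[\kappa-1-i]-[i]
=\frac{(q^{\kappa-1-i}-1)(q^i-1)}{q-1}\ge q^{\kappa-2}-1.\qedhere
\]
\end{proof}

\section{General outline of the proofs}\label{sec:outline}

For Theorem~\ref{thm:solid} we distribute the right hand side of \eqref{eq:gain}
among the codewords with $i(U)\ge1$. By Lemma~\ref{lem:local}, a point of such a
codeword either has deficiency at least $2$ or has a large value of $b(P)$. If
$\mu(W)$ is small, the first alternative occurs so often that all shares, with at
most one exception, are negative.

Theorem~\ref{thm:binary} is proved in four phases. Phase~1 turns the given set of
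small degrees into a subspace $W$ of dimension $k+O(1)$ whose hyperplanes have
average degree about $\tau n$, with $\tau<\frac12$. Phase~2 shows that $\tau$ is
one of $0,\frac14,\frac38,\frac7{16},\dots$. In Phase~3 we choose $W$ with $\tau$
minimal and exclude $\tau=0$ by Theorem~\ref{thm:solid}. Phase~4 excludes the
other values by counting the free lines disjoint from $W$ in two ways.

\section{Codes with a subspace of small degree}\label{sec:solid}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
We pass to the dual code and put $W=Y^\perp$. With $\beta=q^{\kappa-2}$ the
hypothesis reads
\begin{equation}\label{eq:hyp}
\mu(W)\le\tfrac12\,q^{k+\kappa-3}=\tfrac12\,q^{j+1}\beta^2 .
\end{equation}
Let $\T=\{U\in\C\mid i(U)\ge1\}$, and give $U\in\T$ the share
\[
s(U)=[i(U)]\Biggl(1+q^{-j}\sum_{P\le U,\ P\not\le W}
\frac{1-\delta(P)}{b(P)}\Biggr).
\]
Points with $b(P)=0$ have $\delta(P)\ge1$ by Lemma~\ref{lem:local}(a). Therefore
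\eqref{eq:gain} implies
\begin{equation}\label{eq:shares}
(N-n^2)[\kappa]\le\sum_{U\in\T}s(U).
\end{equation}
Since $b(P)\ge[i(U)]$ and $1-\delta(P)\le1$ in each term, we always have
\[
s(U)\le[i(U)]+\bigl([\kappa]-[i(U)]\bigr)=[\kappa].
\]

We claim that $s(U)<0$ if $1\le i(U)\le\kappa-2$. Put $t=[i(U)]$, so that
$t\le[\kappa-2]<\beta$. For the points $P$ of $U$ outside $W$ put
$c(P)=b(P)-t\ge0$. Then
\begin{equation}\label{eq:linear}
\frac{1-\delta(P)}{b(P)}\le\frac{2c(P)-\beta}{\beta^2},
\end{equation}
as we see by distinguishing three cases.
\begin{itemize}
\item If $\delta(P)\ge2$, the left hand side is at most
$-1/(\beta+c(P))\le(c(P)-\beta)/\beta^2$.
\item If $\delta(P)=1$, then $c(P)\ge\beta-1\ge\beta/2$ by
Lemma~\ref{lem:local}(c).
\item If $\delta(P)=0$, then $b(P)\ge[\kappa-1]=\beta+[\kappa-2]$ by
Lemma~\ref{lem:local}(a). So $c(P)\ge\beta$, and the left hand side is at most
$1/\beta$.
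\end{itemize}
Every other codeword contains at most one point of $U$, whence
$\sum_Pc(P)\le\mu(W)-t<\frac12q^{j+1}\beta^2$. The number of points $P$ is at
least $q^j([\kappa]-[\kappa-2])=q^j(q+1)\beta$. Summing \eqref{eq:linear} gives
\[
\sum_P\frac{1-\delta(P)}{b(P)}<q^{j+1}-q^j(q+1)=-q^j,
\]
and the claim follows.

For distinct codewords $U,U'$ the subspaces $(U+W)^\perp$ and $(U'+W)^\perp$ of
the $\kappa$-space $W^\perp$ share at most one point. Thus
$i(U)+i(U')\le\kappa+1$. As $\kappa\ge4$, at most one codeword has
$i(U)\ge\kappa-1$. Now \eqref{eq:shares} gives $N\le n^2+1$, and equality forces
$\#\T=1$. If moreover $\kappa=k$, the other $n^2$ codewords are disjoint from $W$.
Their duals are disjoint from $Y$ and hence form an LMRD code.
\end{proof}

\section{Second moment estimates for binary codes}\label{sec:moments}

From now on $q=2$ and $N>n^2$, except in the proof of Corollary~\ref{cor}. We
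identify points with non-zero vectors $x\in V$ and hyperplanes with non-zero forms
$h\in V^*$. Put $D=(n+1)^2-N$. Counting incidences gives
$\sum_{x\ne0}\delta(x)=(n-1)D$, so $0\le D\le2n$. We set $\delta(0)=D$, both in
$V$ and in $V^*$, and write $\delta(A)=\sum_{x\in A}\delta(x)$ for
$A\subseteq V$. Then $\delta(V)=Dn\le2n^2$.

\begin{lemma}\label{lem:fourier}
For all $h\in V^*$ we have $\delta(h)=\frac1n\sum_{x\in V}\delta(x)(-1)^{h(x)}$.
Consequently $\sum_{h\ne0}\delta(h)^2=\sum_{x\ne0}\delta(x)^2$, and if
$\dim W=k+j$ and $z\in V$, then
\begin{equation}\label{eq:poisson}
\sum_{h\in W^\perp}\delta(h)(-1)^{h(z)}=2^{-j}\delta(z+W).
\end{equation}
\end{lemma}
\begin{proof}
The case $h=0$ is $\delta(V)=Dn$. For $h\ne0$, summing over the codewords gives
$\sum_{x\ne0}r(x)(-1)^{h(x)}=nr(h)-N$. This is equivalent to
$\sum_{x\ne0}\delta(x)(-1)^{h(x)}=n\delta(h)-D$. The consequences are Parseval's
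identity and Poisson summation.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $\HH$ be a set of at most $n$ hyperplanes and $\rho=\sum_{H\in\HH}r(H)$. Then
all but at most $4n^{3/2}$ points $P$ satisfy
\[
\Bigl|\sum_{H\in\HH}m(P,H)-\frac{\rho}{n+1}\Bigr|\le n^{3/4}.
\]
\end{lemma}
\begin{proof}
Let $\omega(U)$ be the number of elements of $\HH$ containing $U$, and put
\[
g(P)=\sum_{H\in\HH}m(P,H)=\sum_{P\le U\in\C}\omega(U).
\]
Then $\sum_U\omega(U)=\rho\le n(n+1)$, and $g$ has mean $\rho/(n+1)$. Two
hyperplanes contain at most one common codeword, so
$\sum_U\omega(U)^2\le\rho+n^2$. Two codewords share at most one point, so
$\sum_Pg(P)^2\le\rho^2+(n-2)\sum_U\omega(U)^2$. Hence
\[
\sum_P\Bigl(g(P)-\frac{\rho}{n+1}\Bigr)^2
\le\frac{2\rho^2}{n+1}+(n-2)(\rho+n^2)\le4n^3.\qedhere
\]
\end{proof}

For distinct non-zero cosets $A,B\in V/W$ let $\lambda(A,B)$ be the number of
pairs in $A\times B$ that span a free line.

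\begin{lemma}\label{lem:cosets}
Let $\dim W=k+j$ with $0\le j\le k-2$, and put
$\Delta=\max_{z\notin W}\delta(z+W)$. Then all but at most $n^{1/2}$ ordered pairs
$(A,B)$ satisfy
\[
\lambda(A,B)\le4^j\bigl(3(n+1)+n^{7/4}\bigr)+3\cdot2^j\Delta .
\]
\end{lemma}
\begin{proof}
Let $A=x+W$ and $B=y+W$. A codeword $U$ contains $4^{j+i(U)}$ of the $4^jn^2$
pairs in $A\times B$ if $x,y\in U+W$, and none otherwise. Therefore
\[
4^{-j}\lambda(A,B)=n^2-\sum_{U\in\C}\ \sum_{h,h'\in(U+W)^\perp}(-1)^{h(x)+h'(y)} .
\]
The pair $(h,h')=(0,0)$ contributes $N$ to the double sum. The pairs $(h,0)$,
$(0,h)$ and $(h,h)$ with $h\ne0$ contribute, for $z=x$, $y$ and $x+y$
respectively,
\[
\sum_{0\ne h\in W^\perp}r(h)(-1)^{h(z)}=D-(n+1)-2^{-j}\delta(z+W),
\]
by \eqref{eq:poisson}. Let $E(A,B)$ be the contribution of the linearly
independent pairs. Using $N>n^2$ and $D\ge0$ we get
\[
\lambda(A,B)\le4^j\bigl(3(n+1)-E(A,B)\bigr)+3\cdot2^j\Delta .
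\]
Each independent pair $(h,h')$ occurs for at most one codeword. Thus $E$ is the
Fourier transform of a $\{0,1\}$-valued function on $W^\perp\times W^\perp$, and
$\sum_{A,B}E(A,B)^2\le(\#W^\perp)^4\le n^4$. So $|E(A,B)|>n^{7/4}$ for at most
$n^{1/2}$ pairs.
\end{proof}

\section{Proof of Theorem~\ref{thm:binary}}\label{sec:proof}

Suppose that (i) fails for some $\varepsilon$, which we may take to be less than
$\frac12$. After dualizing, we have a sequence of codes with $k\to\infty$ and
$N\ge n^2+2$. Each has a set $\HH$ of $\lceil\varepsilon n\rceil$ hyperplanes of
degree at most $(\frac12-\varepsilon)n$. Asymptotic notation refers to this
sequence, and \emph{almost all} points means all but $o(n^2)$.
Subsection~6.$i$ carries out Phase~$i$.

\subsection{Finding a distinguished subspace}

We have $\sum_{x\in V}\bigl(\sum_{h\in\HH}(-1)^{h(x)}\bigr)^2=n^2\,\#\HH$. So
almost all points $P$ lie on $\frac12\#\HH+o(n)$ elements of $\HH$. By
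Lemma~\ref{lem:conc}, almost all points satisfy
$\sum_{H\in\HH}m(P,H)\le(\frac12-\varepsilon)\#\HH+o(n)$. Hence, for almost all
$P$,
\begin{equation}\label{eq:zero}
\#\{H\in\HH\mid P\le H,\ m(P,H)=0\}\ge(\varepsilon^2-o(1))n .
\end{equation}
These points have $\delta(P)\ge1$ by Lemma~\ref{lem:local}(a).

Next we find one of them with $\delta(P)=1$. Write $a^+=\max\{a,0\}$.
Lemma~\ref{lem:fourier} gives $\sum_P\delta(P)^2\ge\varepsilon n^3/4$, and
$\delta(P)^2-4\le(n+3)(\delta(P)-2)^+$. The average deficiency $D/(n+1)$ is less
than $2$. Therefore
\[
\sum_P(2-\delta(P))^+\ge\sum_P(\delta(P)-2)^+\ge(\varepsilon/4-o(1))n^2 ,
\]
and at least $(\varepsilon/8-o(1))n^2$ points have deficiency at most $1$. So we
can fix a point $P$ with $\delta(P)=1$ satisfying \eqref{eq:zero}.

There are $n-1$ free lines through $P$. Their span $W_0$ thus has dimension at
least $k+1$, so $\#W_0^\perp\le n/2$. By Lemma~\ref{lem:local}(b) and
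\eqref{eq:zero}, $W_0^\perp$ contains at least $(\varepsilon^2-o(1))n$ elements of
$\HH$. In particular $\dim W_0=k+O(1)$.

We now separate the large Fourier coefficients from the small ones, a standard
device in additive combinatorics (cf.~\cite{GS}). Put $\eta=\varepsilon^4/8$. Let
$W$ be spanned by $W_0$ and the cosets $A$ of $W_0$ with $\delta(A)\ge\eta n^2$.
There are at most $2/\eta$ such cosets, so $\dim W=k+O(1)$. For $h\in W_0^\perp$,
Lemma~\ref{lem:fourier} gives
\[
\delta(h)\le\frac{\delta(W)}n+R(h),\qquad
R(h)=\frac1n\sum_{A\in V/W_0,\ A\not\subseteq W}\delta(A)(-1)^{h(A)},
\]
and Parseval's identity gives
\[
\sum_{h\in W_0^\perp}R(h)^2\le\frac n2\cdot\frac{\eta n^2\,\delta(V)}{n^2}
\le\eta n^3.
\]
If $\delta(W)\le\frac{1+\varepsilon}2n^2$, then $R(h)\ge\varepsilon n/2$ for all
$h\in\HH\cap W_0^\perp$. The last sum would then be at least
$(\varepsilon^4/4-o(1))n^3$, which is impossible. Hence
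$\delta(W)>\frac{1+\varepsilon}2n^2$ for large $k$.

\subsection{Determining the possible average degrees}

Call a real number $\tau<\frac12$ \emph{attained} if, along some subsequence,
there are subspaces $W$ of dimension $k+j$, with $j\ge0$ fixed, such that
$\delta(W)/n^2\to1-\tau$. By Phase~1 some number is attained. Consider any such
$\tau$ and $W$, and put $K=2^\kappa=2^{-j}n$. From \eqref{eq:poisson} with $z=0$
we get
\begin{equation}\label{eq:mu}
\mu(W)=(K-1)(n+1)+D-2^{-j}\delta(W)=(\tau+o(1))Kn .
\end{equation}
Lemma~\ref{lem:conc}, applied to the hyperplanes through $W$, shows that almost
all points $P$ lie outside $W$ and satisfy
\begin{equation}\label{eq:typical}
|b(P)-\mu(W)/(n+1)|\le n^{3/4},\qquad\text{so that}\quad b(P)=(\tau+o(1))K .
\end{equation}
Since $\tau<\frac12$, these points have $\delta(P)\ge1$ by
Lemma~\ref{lem:local}(a). On the other hand, \eqref{eq:gain} gives
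\begin{equation}\label{eq:excess}
\sum_{P\not\le W}(\delta(P)-1)\le2^j\mu(W)=(\tau+o(1))n^2 .
\end{equation}
Let $\G$ be the set of points outside $W$ that satisfy \eqref{eq:typical} and have
$\delta(P)=1$. The negative terms in \eqref{eq:excess} add up to $o(n^2)$, so
\begin{equation}\label{eq:G}
\#\G\ge(1-\tau-o(1))n^2 .
\end{equation}

Let $P\in\G$. By \eqref{eq:f} we have $f(P)=(\tau+o(1))n<n/2$. A hyperplane
$H\ge W+P$ fails to contain exactly $\frac n4m(P,H)$ free lines through $P$, and
all of these are disjoint from $W$. Hence $m(P,H)\in\{0,1\}$.

Let $W_P$ be the span of $W$ and all free lines through $P$, and put
$\ell=\dim W_P/(W+P)$. By Lemma~\ref{lem:local}(b), $m(P,H)=0$ holds precisely for
$H\ge W_P$. Thus $b(P)=\frac12(1-2^{-\ell})K$. The numbers $\frac12(1-2^{-\ell})$
accumulate only at $\frac12$. Comparing with \eqref{eq:typical}, we find that for
large $k$ the integer $\ell\ge0$ depends neither on $k$ nor on $P\in\G$, and
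\begin{equation}\label{eq:tau}
\tau=\tfrac12(1-2^{-\ell}).
\end{equation}

Assume $\ell\ge1$. The free lines through $P$ disjoint from $W$ project to a
multiset of points of $W_P/(W+P)$ having exactly $n/4$ elements outside each
hyperplane. Such a multiset is uniform, because the matrix of non-incidences
between points and hyperplanes is invertible. (This is the classification of
constant weight linear codes \cite{Bon}.) Every point therefore has multiplicity
$n/2^{\ell+1}$, which we record as follows.
\begin{quote}
$(*)$ \ If $P\in\G$ and $B\in V/W$ is contained in $W_P$ but not in $W+P$, then
$P$ is joined by free lines to exactly $n/2^{\ell+1}$ vectors of $B$.
\end{quote}

\subsection{Choosing the subspace optimally}

By \eqref{eq:tau} there is a smallest attained number $\tau$. We fix it, together
with a corresponding subsequence and subspaces $W$.

If $\tau=0$, then \eqref{eq:mu} gives $\mu(W)\le Kn/16$ for large $k$. This is
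\eqref{eq:hyp}, so Theorem~\ref{thm:solid} yields $N\le n^2+1$, a contradiction.
Hence $\ell\ge1$ and $\frac14\le\tau<\frac12$. Moreover,
\begin{equation}\label{eq:Delta}
\Delta=\max_{z\notin W}\delta(z+W)=o(n^2),
\end{equation}
since otherwise the subspaces $W+\langle z\rangle$ would attain a smaller number
along a further subsequence.

\subsection{Counting the free lines disjoint from $W$}

Let $\Lambda$ be the number of free lines disjoint from $W$. Let $\Lambda_2$ be
the number of those having at least two of their three points in $\G$. We have
$\sum_{P\not\le W}b(P)\le n\mu(W)$. Together with \eqref{eq:f} and
\eqref{eq:excess} this gives
\[
3\Lambda=\sum_{P\not\le W}f(P)\le\frac n2\cdot2^j\mu(W)+2^jn\mu(W)
=\bigl(\tfrac32\tau+o(1)\bigr)n^3 .
\]
By \eqref{eq:G},
\[
\Lambda+2\Lambda_2\ge\sum_{P\in\G}f(P)\ge\bigl(\tau(1-\tau)-o(1)\bigr)n^3 .
\]
Therefore
\begin{equation}\label{eq:lower}
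2\Lambda_2\ge\bigl(\tau(\tfrac12-\tau)-o(1)\bigr)n^3 .
\end{equation}

For distinct non-zero cosets $A,B\in V/W$ let $a(A,B)$ be the number of points
$P\in\G\cap A$ with $B\subseteq W_P$. Each $W_P$ consists of $2^{\ell+1}$ cosets,
so $\sum_{A,B}a(A,B)\le2^{\ell+1}n^2$. By $(*)$ we have
$a(A,B)\le2^{\ell+1}\lambda(A,B)/n$. Lemma~\ref{lem:cosets} and \eqref{eq:Delta}
now show that $a(A,B)=o(n)$, uniformly over all but at most $n^{1/2}$ exceptional
pairs $(A,B)$.

If $P\in\G\cap A$ and $Q\in\G\cap B$ span a free line, then $B\subseteq W_P$ and
$A\subseteq W_Q$. So there are at most $a(A,B)\,a(B,A)$ such pairs $(P,Q)$. For an
exceptional pair of cosets we use the trivial bound $4^jn^2$ instead. Altogether
\[
\Lambda_2\le o(n)\sum_{A,B}a(B,A)+4^jn^{5/2}=o(n^3).
\]
This contradicts \eqref{eq:lower} and proves (i).

For (ii), take a sequence of counterexamples with $k\to\infty$, and let $S$ be the
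given $k$-space. For $W=S$ we have $i(U)=\dim(U\cap S)$, so
$\mu(S)=\sum_{P\le S}r(P)$. Along a subsequence $\mu(S)/n^2$ tends to some
$\tau<\frac14$, and $\delta(S)/n^2\to1-\tau$ by the first equality in
\eqref{eq:mu}. The derivation of \eqref{eq:tau} used only $N>n^2$, so $\tau=0$.
For large $k$, Theorem~\ref{thm:solid} applies with $Y=S$ and shows that $\C$ is
an extended LMRD code. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $a$ be the number of codewords meeting $S$, and put
$\mu=\sum_{P\le S}r(P)=\sum_U[i(U)]$, where $i(U)=\dim(U\cap S)$.

(i) Two points of $S$ lie in at most one common codeword, so
$\sum_U[i(U)]^2\le\mu+[k]^2$. The Cauchy--Schwarz inequality gives
$a\ge\mu^2/(\mu+[k]^2)$, and the right hand side increases with $\mu$. As
$[k]\le2q^{k-1}$, the inequality $\mu>\frac12q^{2k-3}$ would imply
$a>q^{2k-4}/17$. So Theorem~\ref{thm:solid} applies with $Y=S$.

(ii) By \eqref{eq:known} we have $a\le(\frac16-\varepsilon)n^2+2n+1$. The number
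of points of a binary subspace is at most one more than twice the number of its
lines. There are fewer than $n^2/6$ lines in $S$, each in at most one codeword.
Hence $\mu\le a+n^2/3$, and for large $k$ the points of $S$ have average degree at
most $(\frac12-\frac\varepsilon2)n$. At least $\frac\varepsilon2(n-1)$ of them
then have degree at most $(\frac12-\frac\varepsilon4)n$. Apply
Theorem~\ref{thm:binary}(i) with $\varepsilon/4$.
\end{proof}

\section*{Appendix}

In a binary code of size $(n+1)^2$ all deficiencies would vanish. Every point $P$
would lie on $n/2$ free lines, and by Lemma~\ref{lem:holes} each hyperplane
through $P$ would fail to contain $0$, $n/4$ or $n/2$ of them. Sets of lines with
these properties exist for every $k$. So these conditions on the free lines
cannot, by themselves, lower the upper bound in \eqref{eq:known} even by one.

To construct such a set, identify $V$ with $\F_n^2$ and put
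\[
M_\alpha=\begin{pmatrix}\alpha&\alpha^2+\alpha+1\\1&\alpha+1\end{pmatrix}
\qquad(\alpha\in\F_n).
\]
These matrices have trace and determinant $1$, so
$M_\alpha^2=M_\alpha+I=M_{\alpha+1}$. For each $\alpha$ the lines
$\langle x,M_\alpha x\rangle_{\F_2}$ therefore partition the points. The map
$\alpha\mapsto M_\alpha+M_0$ is additive, and its values at $\alpha\ne0$ are
invertible. Hence, in the union of these partitions, the vectors joined to a given
$x\ne0$ form the affine $k$-space $\{M_\alpha x\mid\alpha\in\F_n\}$. It accounts
for $n/2$ lines through $x$, and a hyperplane contains all, half or none of its
vectors. We do not claim that these lines are the free lines of a code. For $k=4$
they are not, by \cite{HHKKW}.

\end{document}
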